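\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\overline{\mathrm{co}}\,}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Stochastic Approximation with Discontinuous Dynamics:\\ A Short Proof of the Differential Inclusion Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the main convergence theorem of Nguyen and Yin for stochastic approximation with discontinuous dynamics, and of its set-valued version. The drift and the noise are frozen at the same point. A single application of Jensen's inequality then yields both the equicontinuity of the interpolated iterates and the differential inclusion for their limits. No set-valued integral, weak compactness argument, or averaging of the noise along the limit path is needed. Chain transitivity and convergence to stable sets are also proved directly. Several of the original hypotheses turn out to be unnecessary.

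\medskip
\noindent{\bf Running Title.} A Short Proof of the Differential Inclusion Limit
\end{abstract}

\tableofcontents

\section{Introduction}
This note concerns the long-run behavior of the algorithm
\begin{equation}\label{algo}
X_{n+1}=X_n+a_n\big[b_n(X_n,\xi_n)+h(X_n,\zeta_n)+h_0(\tilde\zeta_n)+\beta_n\big]
\end{equation}
in $\R^d$. Here $\xi_n$, $\zeta_n$, $\tilde\zeta_n$ are noises that may be correlated in time, and $\beta_n$ is a bias. The function $h$ is continuous in the state and has an average $\bar h$. The function $b_n$ may be discontinuous, and is only known to lie near a set-valued mapping $G$. Sign-error filters and stochastic subgradient methods are typical examples.

The main convergence theorem of Nguyen and Yin \cite[Theorems 2.1 and 2.2]{NY23} says that the interpolated iterates asymptotically follow the inclusion $\dot X\in G(X)+\bar h(X)$, that the limit sets are internally chain transitive, and that a stable set captures the iterates if they keep returning to a compact part of its domain of attraction.

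Two difficulties have to be overcome. The noise is assumed to average out only at each fixed state, whereas the iterates move. Moreover, one cannot pass to the limit inside a discontinuous drift. Both difficulties disappear if we ask only for the derivative of the limit path at one time $t$. On a short interval starting at $t$ the iterates stay near one point $x$. Up to the noise evaluated at $x$, all their velocities are then close to the single convex set $G(x)+\bar h(x)$, and hence so is their mean. Inequality \eqref{key} below expresses this.

\para{Related works and contributions.}
\begin{itemize}
\item The proof in \cite{NY23} first obtains equicontinuity from a growth condition on $h$. It then averages the noise along the limit path, following Kushner and Clark \cite{KC78}, and handles the drift by H\'ajek's lemmas on set-valued integrals \cite{H79}. General $G$ requires two more propositions. Chain transitivity and attraction are taken from \cite{BHS05} and \cite{KC78,KY03}.

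\item For additive noise, the standard proofs are those of Bena\"im, Hofbauer, and Sorin \cite{BHS05}, Borkar \cite[Chapter 5]{Bor08}, and Duchi and Ruan \cite{DR18}; see also \cite{DDKL20,MMM18}. They extract a weak limit of the velocities and pass to convex combinations by the Mazur or Banach--Saks theorem. To apply them to \eqref{algo}, one must still average the noise along the path. Other developments include Markov noise \cite{YB16}, closed measures \cite{BR21}, and the recent extension to hybrid systems by Goebel and Teel \cite{GT26}.

\item The closest antecedent of our argument is deterministic. Filippov \cite[\S7]{F88} shows that limits of approximate solutions are solutions by confining difference quotients to a convex neighborhood of $G(x)$. This device goes back to the contingent and paratingent equations of Marchaud and Zaremba. Freezing the state in the noise is also classical \cite{KC78,KY03}, and it is done locally in Chen's trajectory-subsequence method \cite{Chen02}. Our chain construction is that of \cite{B96,BHS05}, and our attraction argument is a last-exit form of the one in \cite{KC78}.

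\item The contribution here is to freeze the drift and the noise together. One estimate, used once with a large radius and once with a small one, then replaces the separate arguments for equicontinuity, averaging, and closure of the solution set. Besides Jensen's inequality, we use only the Arzel\`a--Ascoli theorem and the almost everywhere differentiability of Lipschitz functions.
\end{itemize}

\para{Outline of the paper.}
Section \ref{sec:conv} states and proves the theorem, first for Krasovskii operators and then for general set-valued mappings. Section \ref{sec:con} contains closing comments. Appendix \ref{sec:pre} records the definitions and the elementary properties of the Krasovskii operator.

\section{Convergence}\label{sec:conv}
Throughout, the step sizes satisfy $a_n>0$, $a_n\to0$, and $\sum_n a_n=\infty$.

\para{Notation.}
Put $t_0=0$, $t_n=\sum_{i<n}a_i$, and $\nu(t)=\max\{n:t_n\le t\}$ for $t\ge0$. Let $X^0(\cdot)$ equal $X_n$ at $t_n$, be affine on each $[t_n,t_{n+1}]$, and equal $X_0$ on $(-\infty,0]$. Its shifts are $X^n(t)=X^0(t_n+t)$. Convergence of paths is always uniform on bounded intervals. The closed unit ball is $\bar B$, and $\K[f]$ is the Krasovskii operator of $f$ (Appendix \ref{sec:ode}).

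A random sequence $\{u_n\}$ \emph{averages out} if, for some $T>0$ and every $\eps>0$,
\begin{equation}\label{KC}
\lim_{n\to\infty}\PP\Big\{\sup_{j\ge n}M_j\ge\eps\Big\}=0,
\qquad\text{where }
M_j=\max_{0\le t\le T}\Big|\sum_{i=\nu(jT)}^{\nu(jT+t)-1}a_iu_i\Big|.
\end{equation}
The assumptions carry the same labels as in \cite{NY23}.

\begin{itemize}
\item[\bf(A)] The family $\{h(\cdot,\zeta)\}_\zeta$ is equicontinuous. There is a continuous function $\bar h$ such that $\{h(x,\zeta_n)-\bar h(x)\}$ averages out for each $x$. The sequence $\{h_0(\tilde\zeta_n)\}$ averages out, and $\beta_n\to0$ w.p.1.

\item[\bf(K)] There are a locally bounded function $\bar b$ and an equicontinuous family of nonnegative functions $\{m_n(\cdot,\xi)\}_{n,\xi}$ such that
\[
b_n(x,\xi)\in\K[\bar b](x)+m_n(x,\xi)\bar B\quad\text{for all }n,x,\xi,
\]
and $\{m_n(x,\xi_n)\}$ averages out for each $x$.
\end{itemize}

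\begin{rem}
Our (A) is weaker than the one in \cite{NY23}. We omit the growth condition (A)(ii) of that paper and the requirement that the noises be independent and exogenous. In (K), the continuity of $m_n$ is stated in \cite{NY23} as uniform in $\xi$, and we read it as uniform in $n$ as well. The original proof needs this when it averages $m_n$ along the path, and the theorem is false without it; see Example \ref{ex}.
\end{rem}

\para{Convergence.}
The dynamical notions in the following statement are defined in Appendix \ref{sec:dyn}. They all refer to the inclusion \eqref{DI}.

\begin{thm}\label{thm1}
Let {\rm(A)} and {\rm(K)} hold, and let the iterates \eqref{algo} be bounded w.p.1. Outside one null set, the following statements are true.
\begin{enumerate}[label={\rm(\alph*)}]
\item The sequence $\{X^n(\cdot)\}$ is bounded and equicontinuous.
\item Every subsequential limit $X(\cdot)$ of $\{X^n(\cdot)\}$ is a solution on $\R$ of
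\begin{equation}\label{DI}
\dot X(t)\in\K[\bar b+\bar h](X(t)).
\end{equation}
\item The limit set of each such $X(\cdot)$ is internally chain transitive. So is the set of limit points of $\{X_n\}$. In particular, every limit point of $\{X_n\}$ is chain recurrent.
\item If $\Lambda$ is locally asymptotically stable and $X_n$ lies infinitely often in a compact subset of its domain of attraction, then $\dist(X_n,\Lambda)\to0$.
\end{enumerate}
Consequently, if the visits in {\rm(d)} occur with probability at least $\alpha\in(0,1]$, then $X_n\to\Lambda$ with probability at least $\alpha$.
\end{thm}

\begin{proof}
Put $G=\K[\bar b]$ and $F=G+\bar h$. By Lemma \ref{lemK}, $F=\K[\bar b+\bar h]$, and
\begin{equation}\label{G}
G\text{ is locally bounded, with closed graph and nonempty compact convex values.}
\end{equation}
We use no other property of $G$. The proof has five parts.

\para{Part 1: The noise at a fixed point.}
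For a sequence $u=\{u_n\}$ and $s\ge0$, let
\[
[u]_s=\sup_{0\le\delta\le1}\Big|\int_s^{s+\delta}u_{\nu(r)}\,dr\Big|.
\]
This is a seminorm in $u$, and $[u]_s\le\sup_{n\ge\nu(s)}|u_n|$. If $u$ averages out, then $[u]_s\to0$ w.p.1 as $s\to\infty$. Indeed, \eqref{KC} says that $M_j\to0$ w.p.1. The piecewise linear function $\int_0^{t}u_{\nu(r)}\,dr$ oscillates by at most $2M_j$ on $[t_{\nu(jT)},t_{\nu(jT+T)}]$. These intervals tile $[0,\infty)$ and their lengths tend to $T$, so a unit interval meets a bounded number of them.

Define
\[
e_n(x)=h(x,\zeta_n)-\bar h(x)+h_0(\tilde\zeta_n)+\beta_n,\qquad
\mu_n(x)=m_n(x,\xi_n),\qquad
N_x(s)=[e(x)]_s+[\mu(x)]_s.
\]
Outside one null set, $\{X_n\}$ is bounded and
\begin{equation}\label{noise}
\lim_{s\to\infty}N_x(s)=0
\end{equation}
for all $x\in\mathbb Q^d$. Fix such a sample point from now on. Then \eqref{noise} holds for every $x\in\R^d$, because equicontinuity gives
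\[
\sup_s|N_x(s)-N_y(s)|\le\sup_n|e_n(x)-e_n(y)|+\sup_n|\mu_n(x)-\mu_n(y)|\to0\quad\text{as }y\to x.
\]

\para{Part 2: The basic estimate.}
For $x\in\R^d$ and $\rho\ge0$, let
\[
w_x(\rho)=\sup\Big\{\dist(g,G(x))+|h(y,\zeta)-h(x,\zeta)|+|m_n(y,\xi)-m_n(x,\xi)|\Big\},
\]
the supremum being over $|y-x|\le\rho$, $g\in G(y)$, and all $n,\xi,\zeta$. Then
\begin{equation}\label{mod}
w_x(\rho)<\infty,\qquad\lim_{\rho\downarrow0}w_x(\rho)=0.
\end{equation}
For the first term, this holds because $G$ is bounded on bounded sets and every cluster point of $g_k\in G(y_k)$ with $y_k\to x$ lies in $G(x)$. For the other two, it follows from equicontinuity, which is uniform on balls. (To get finiteness, cut the segment $[x,y]$ into a fixed number of short pieces.)

Let $v_n=(X_{n+1}-X_n)/a_n$. By \eqref{algo},
\[
v_n-e_n(x)=\bar h(x)+b_n(X_n,\xi_n)+\big[h(X_n,\zeta_n)-h(x,\zeta_n)\big],
\]
and $b_n(X_n,\xi_n)$ is within $\mu_n(X_n)$ of a point of $G(X_n)$. Hence
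\[
\dist\big(v_n-e_n(x),F(x)\big)\le w_x(\rho)+\mu_n(x)\qquad\text{if }|X_n-x|\le\rho.
\]
Let $s\ge0$ and $0<\delta\le1$. Take $n=\nu(r)$ and average over $r\in[s,s+\delta]$. The function $\dist(\cdot,F(x))$ is convex and $1$-Lipschitz, and $X^0$ has slope $v_{\nu(r)}$. Jensen's inequality therefore gives
\begin{equation}\label{key}
\dist\Big(\frac{X^0(s+\delta)-X^0(s)}{\delta},\,F(x)\Big)\le w_x(\rho)+\frac{N_x(s)}{\delta},
\end{equation}
provided that $|X_{\nu(r)}-x|\le\rho$ for all $r\in[s,s+\delta]$.

\para{Part 3: Equicontinuity and the limit.}
First use \eqref{key} with $x=0$ and $\rho=\sup_n|X_n|$. With $C=w_0(\rho)+\max_{f\in F(0)}|f|$, we get
\begin{equation}\label{lip}
|X^0(s+\delta)-X^0(s)|\le C\delta+N_0(s),\qquad s\ge0,\quad0<\delta\le1.
\end{equation}
Since $N_0(s)\to0$, the bounded continuous function $X^0$ is uniformly continuous on $\R$. This proves (a), and it shows that
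\begin{equation}\label{close}
X_{\nu(r)}-X^0(r)\to0\quad\text{as }r\to\infty.
\end{equation}

By the Arzel\`a--Ascoli theorem, every sequence $s_k\to\infty$ has a subsequence along which $X^0(s_k+\cdot)$ converges to a path $Z$. By \eqref{lip}, $Z$ is $C$-Lipschitz. Fix $t\in\R$ and $\delta\in(0,1]$, and now use \eqref{key} with
\[
x=Z(t),\qquad s=s_k+t,\qquad\rho=(C+1)\delta.
\]
Its proviso holds for large $k$, by \eqref{close} and the convergence to $Z$. Letting $k\to\infty$ and using \eqref{noise}, we obtain
\[
\dist\Big(\frac{Z(t+\delta)-Z(t)}{\delta},\,F(Z(t))\Big)\le w_{Z(t)}\big((C+1)\delta\big).
\]
Now let $\delta\downarrow0$. By \eqref{mod}, $\dot Z(t)\in F(Z(t))$ wherever $Z$ is differentiable, hence almost everywhere. This proves (b). It also shows that $Y=X^0$ has the following property:
\begin{itemize}
\item[$(*)$] every sequence $s_k\to\infty$ has a subsequence along which $Y(s_k+\cdot)$ converges to a solution of $\dot Z\in F(Z)$.
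\end{itemize}

\para{Part 4: Chain transitivity.}
Each limit $X$ in (b) also satisfies $(*)$. To see this, choose $n_k$ so that $X^0(t_{n_k}+s_k+\cdot)$ is within $1/k$ of $X(s_k+\cdot)$ on $[-k,k]$, and apply $(*)$ for $X^0$.

Let $Y$ be either $X^0$ or $X$. Its limit set $L(Y)$ is compact, and the solutions given by $(*)$ take their values in $L(Y)$. Fix $\eps,T>0$. For all sufficiently large $s$ there is a solution $Z_s$ with values in $L(Y)$ such that
\[
|Y(s+t)-Z_s(t)|\le\eps/2,\qquad0\le t\le2T,
\]
since otherwise a sequence of exceptional times would violate $(*)$. Given $p,q\in L(Y)$, choose a large $s$ and then $s'>s+T$ with $|Y(s)-p|\le\eps/2$ and $|Y(s')-q|\le\eps/2$. Divide $[s,s']$ into equal pieces of length $\tau\in(T,2T]$, by repeated halving. The solutions $Z_s,Z_{s+\tau},\dots,Z_{s'-\tau}$, each run for time $\tau$, form an $(\eps,T)$-chain from $p$ to $q$ in $L(Y)$.

By \eqref{close}, $L(X^0)$ is the set of limit points of $\{X_n\}$. Taking $p=q$ gives chain recurrence, and (c) is proved.

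\para{Part 5: Stability.}
Let $D(t)=\dist(X^0(t),\Lambda)$. Apply $(*)$ at the times of the visits in (d). The resulting solution starts in the domain of attraction, so it approaches $\Lambda$. Its values lie in $L(X^0)$, and thus $\liminf_{t\to\infty}D(t)=0$.

Suppose that $\limsup_{t\to\infty}D(t)>\eps>0$, and take $\delta\in(0,\eps)$ from Definition \ref{defstab}. Then $D$ rises from below $\delta$ to above $\eps$ at arbitrarily late times. Taking the last passage through $\delta$ in each rise, we find $s_k<s_k'$ with $s_k\to\infty$ and
\[
D(s_k)=\delta,\qquad D(s_k')>\eps,\qquad D\ge\delta\ \text{ on }[s_k,s_k'].
\]
Along a subsequence, $X^0(s_k+\cdot)$ converges to a solution $Z$ with $\dist(Z(0),\Lambda)=\delta$. By the choice of $\delta$, we have $\dist(Z(t),\Lambda)<\eps$ for all $t\ge0$, and $\dist(Z(\tau),\Lambda)<\delta$ for some $\tau>0$. So for large $k$,
\[
D<\eps\ \text{ on }[s_k,s_k+\tau],\qquad D(s_k+\tau)<\delta.
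\]
The first inequality forces $s_k+\tau<s_k'$, and the second then contradicts $D\ge\delta$ on $[s_k,s_k']$. Hence $D(t)\to0$, which proves (d).
\end{proof}

The passage to general set-valued mappings takes no further work.

\begin{itemize}
\item[\bf(G)] Assumption (K) holds with $\K[\bar b]$ replaced by a mapping $G$ that satisfies \eqref{G}.
\end{itemize}

\begin{thm}\label{thm2}
Let {\rm(A)} and {\rm(G)} hold, and let the iterates be bounded w.p.1. Then all conclusions of Theorem \ref{thm1} hold for the inclusion $\dot X(t)\in G(X(t))+\bar h(X(t))$.
\end{thm}

\begin{proof}
Parts 1--5 used only \eqref{G}.
\end{proof}

This contains \cite[Theorem 2.2]{NY23}, where all values of $G$ are also required to lie in one ball. It remains to justify our reading of (K).

\begin{example}\label{ex}
Continuity of each $m_n$ separately is not enough. Identify $\R^2$ with $\mathbb C$, and let $a_n=1/(n+1)$ and $x_n=(1+a_n)e^{it_n}$. Then $|x_{n+1}-x_n|\le3a_n$. The moduli $|x_n|$ strictly decrease, so there are continuous functions $\varphi_n:\R^2\to[0,1]$ with disjoint supports and $\varphi_n(x_n)=1$. Set
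\[
b_n(x)=\varphi_n(x)\frac{x_{n+1}-x_n}{a_n},\qquad m_n(x)=3\varphi_n(x)+a_n,
\]
and let $\bar b$, $h$, $h_0$, and $\beta_n$ vanish. Each $m_n$ is positive, continuous, and independent of $\xi$, and $|b_n|\le m_n$. For each $x$ we have $m_n(x)\to0$, so $\{m_n(x)\}$ averages out. Yet $X_0=x_0$ gives $X_n=x_n$ for all $n$. The limit paths are the rotations $t\mapsto e^{i(\theta+t)}$, which do not solve $\dot X=0$.
\end{example}

\section{Concluding Remarks}\label{sec:con}
Both forms of the convergence theorem of \cite{NY23} rest on the estimate \eqref{key}. With a large radius it gives compactness, and with a small radius it identifies the limit. The noise is never evaluated along a moving path, and no limit of the velocities is taken.

A persistent bias fits the same argument. If $\eta=\limsup_n|\beta_n|$ is finite, absorb $\beta_n$ into $b_n$, replace $G$ by $G+\eta\bar B$, and add $(|\beta_n|-\eta)^+$ to $m_n$. The added term tends to zero and the proof is pathwise, so the limits solve $\dot X\in G(X)+\bar h(X)+\eta\bar B$. The corresponding inclusion in \cite[Theorem 2.6]{NY23} has radius $2\eta$. The results of \cite{NY23} on projected algorithms and on rates of convergence are separate theorems and are not treated here.

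\appendix
\section{Appendix: Mathematical Background}\label{sec:pre}

\subsection{Differential Inclusions and the Krasovskii Operator}\label{sec:ode}
A \emph{solution} of $\dot Z\in F(Z)$ is a locally absolutely continuous path that satisfies the inclusion at almost every time. For $f:\R^d\to\R^d$, the \emph{Krasovskii operator} is
\[
\K[f](x)=\bigcap_{\delta>0}\co f(B(x,\delta)),
\]
where $B(x,\delta)$ is the open ball and $\co$ is the closed convex hull. Solutions of $\dot Z\in\K[f](Z)$ are the \emph{Krasovskii solutions} of $\dot Z=f(Z)$. The following facts are standard.

\begin{lem}\label{lemK}
If $f$ is locally bounded, then $\K[f]$ satisfies \eqref{G}. If moreover $g$ is continuous, then $\K[f+g]=\K[f]+g$.
\end{lem}

\begin{proof}
The set $\K[f](x)$ is closed, convex, and contains $f(x)$. Local boundedness is inherited from $f$. Let $y_k\to x$ and $z_k\to z$ with $z_k\in\K[f](y_k)$, and fix $\delta>0$. For large $k$ we have $B(y_k,\delta/2)\subset B(x,\delta)$, so $z_k\in\co f(B(x,\delta))$. The same then holds for $z$, and the graph is closed.

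For any $\delta,\eps>0$, the function $f+g$ maps a small ball about $x$ into the closed convex set $\co f(B(x,\delta))+g(x)+\eps\bar B$. This set therefore contains $\K[f+g](x)$. Intersecting over $\eps$ and then $\delta$ gives $\K[f+g]\subset\K[f]+g$. The reverse inclusion follows by applying this to $f+g$ and $-g$.
\end{proof}

\subsection{Limit Sets, Chain Recurrence, and Stability}\label{sec:dyn}
\begin{deff}
The \emph{limit set} of a path $Y$ is $L(Y)=\bigcap_{t\ge0}\overline{Y([t,\infty))}$. An \emph{$(\eps,T)$-chain} from $p$ to $q$ consists of solutions $Z_i$ on $[0,\tau_i]$, with $\tau_i>T$ and $1\le i\le l$, such that
\[
|Z_1(0)-p|\le\eps,\qquad|Z_i(\tau_i)-Z_{i+1}(0)|\le\eps\ \ (i<l),\qquad|Z_l(\tau_l)-q|\le\eps.
\]
A point $p$ is \emph{chain recurrent} if there are such chains from $p$ to $p$ for all $\eps,T>0$. A compact set $A$ is \emph{internally chain transitive} if, for all $p,q\in A$ and $\eps,T>0$, there is such a chain from $p$ to $q$ whose solutions stay in $A$.
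\end{deff}

\begin{deff}\label{defstab}
A set $\Lambda$ is \emph{locally asymptotically stable} if for every $\eps>0$ there is $\delta\in(0,\eps)$ such that every solution on $[0,\infty)$ with $\dist(Z(0),\Lambda)\le\delta$ satisfies $\dist(Z(t),\Lambda)<\eps$ for all $t\ge0$ and $\dist(Z(t),\Lambda)\to0$. Its \emph{domain of attraction} consists of the points from which every solution approaches $\Lambda$.
\end{deff}

\begin{thebibliography}{99}
\bibitem{B96} M. Bena\"im, A dynamical system approach to stochastic approximations, \emph{SIAM J. Control Optim.} 34 (1996), 437--472.

\bibitem{BHS05} M. Bena\"im, J. Hofbauer, and S. Sorin, Stochastic approximations and differential inclusions, \emph{SIAM J. Control Optim.} 44 (2005), 328--348.

\bibitem{BR21} P. Bianchi and R. Rios-Zertuche, A closed-measure approach to stochastic approximation, arXiv:2112.05482.

\bibitem{Bor08} V. S. Borkar, \emph{Stochastic Approximation: A Dynamical Systems Viewpoint}, Cambridge University Press, 2008.

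\bibitem{Chen02} H.-F. Chen, \emph{Stochastic Approximation and Its Applications}, Kluwer, 2002.

\bibitem{DDKL20} D. Davis, D. Drusvyatskiy, S. Kakade, and J. D. Lee, Stochastic subgradient method converges on tame functions, \emph{Found. Comput. Math.} 20 (2020), 119--154.

\bibitem{DR18} J. C. Duchi and F. Ruan, Stochastic methods for composite and weakly convex optimization problems, \emph{SIAM J. Optim.} 28 (2018), 3229--3259.

\bibitem{F88} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

\bibitem{GT26} R. K. Goebel and A. R. Teel, Chain transitivity in generalized hybrid dynamics with application to simulation and stochastic approximation of hybrid systems, arXiv:2604.08807.

\bibitem{H79} O. H\'ajek, Discontinuous differential equations, I, \emph{J. Differential Equations} 32 (1979), 149--170.

\bibitem{KC78} H. J. Kushner and D. S. Clark, \emph{Stochastic Approximation Methods for Constrained and Unconstrained Systems}, Springer, 1978.

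\bibitem{KY03} H. J. Kushner and G. Yin, \emph{Stochastic Approximation and Recursive Algorithms and Applications}, 2nd ed., Springer, 2003.

\bibitem{MMM18} S. Majewski, B. Miasojedow, and E. Moulines, Analysis of nonsmooth stochastic approximation: the differential inclusion approach, arXiv:1805.01916.

\bibitem{NY23} N. Nguyen and G. Yin, Stochastic approximation with discontinuous dynamics, differential inclusions, and applications, \emph{Ann. Appl. Probab.} 33 (2023), 780--823. Statements and numbering refer to arXiv:2108.12652.

\bibitem{YB16} V. G. Yaji and S. Bhatnagar, Stochastic recursive inclusions with non-additive iterate-dependent Markov noise, arXiv:1607.04735.
\end{thebibliography}

\end{document}
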